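\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\A}{{\cal A}}
\newcommand{\PP}{{\cal P}}
\newcommand{\Haar}{{\sf P}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\s}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{\bf A universal stationary Bratteli diagram for Borel automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct one irreducible substitution of constant length 2 on a countable alphabet whose stationary Borel-Bratteli diagrams represent, up to isomorphism, exactly the non-smooth aperiodic Borel automorphisms. Only the numbers of edges leaving the top vertex depend on the automorphism. It follows that every aperiodic Borel automorphism has a stationary Bratteli-Vershik model. The same substitution represents all non-smooth free Borel flows. For a second substitution, all the Vershik maps are minimal, and they represent every aperiodic Borel automorphism modulo sets which are null for all invariant probability measures. Examples show that the null sets are needed here, that local compactness cannot be achieved, and that the first level must be allowed to vary.
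\end{abstract}

\section{Introduction}

Bratteli diagrams entered dynamics through the work of A.~Vershik [V], who represented every ergodic automorphism of a measure space as a successor map on the paths of an ordered diagram. R.~Herman, I.~Putnam and C.~Skau [HPS] found the topological counterpart for minimal homeomorphisms of a Cantor set. In their setting the {\it stationary} diagrams, which repeat one pattern of ordered edges at all levels after the first, form a very small class: they give only substitution systems and odometers [F, DHS].

In Borel dynamics one admits countably many vertices on a level. S.~Bezuglyi, A.H.~Dooley and J.~Kwiatkowski introduced such Borel-Bratteli diagrams, now also called generalized Bratteli diagrams, and proved that each aperiodic Borel automorphism is isomorphic to the Vershik map of one of them [BDK, Theorem 4.3]. Their diagram is read off from a sequence of tower partitions, so all of its levels depend on the automorphism. Later work has concentrated on diagrams with more structure: stationary, irreducible, of bounded size, or with a minimal Vershik map [BJKS]. A class of substitution systems on infinite alphabets was shown to have stationary models in [BJS]. O.~Karpel [Ka] proved that every generalized Bratteli diagram becomes irreducible when the vertices of its levels are suitably renumbered. As far as we know, it has not been determined which Borel automorphisms have stationary models.

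We show that all aperiodic ones do, and that one diagram serves for all non-smooth ones. This diagram is irreducible, and each vertex below the first level receives two edges, which is the least possible. Its order is fixed as well. By choosing the numbers of edges from the top vertex to the first level, one obtains every non-smooth aperiodic Borel automorphism and nothing else (Theorem \ref{main}). Equivalently, these automorphisms are exactly the towers over one fixed Vershik map with a roof depending on a single letter.

The closest earlier result of this kind is the theorem of B.~Miller and C.~Rosendal [MR] that any two non-smooth aperiodic Borel automorphisms have isomorphic induced automorphisms, and that any two non-smooth free Borel flows are isomorphic up to a time change. There the return times are arbitrary Borel functions, and the common base has no prescribed form. Theorem \ref{main} implies their theorem on automorphisms. As in [MR], our proof uses an embedding of Glimm-Effros type and a Schr\"oder-Bernstein argument. The new ingredient is a substitution in which subwords are always separated by letters used nowhere else. The heights of these letters can be tuned so that the unwanted part of the path space embeds into the given automorphism.

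One would like the model to be minimal and locally compact too, as in [HPS]. Up to orbit equivalence this is possible for all non-smooth aperiodic automorphisms, if one allows actions of other countable groups [FKSV]. Up to isomorphism, we show that both requirements can fail (Theorem \ref{no}). For minimality, however, the obstruction disappears modulo null sets: one stationary diagram with minimal Vershik maps represents all aperiodic automorphisms, for all their invariant probability measures simultaneously (Theorem \ref{minimal}).

The paper is organized as follows. Section 1 contains the statements and the construction of the substitutions. In Section 2 we prove three lemmas on Borel automorphisms. The universal diagram is treated in Section 3, minimal models in Section 4, and the obstructions in Section 5.

Two points are left open. We do not characterize the automorphisms which have minimal or locally compact models. Also, the top vertex is omitted in [BJKS, Ka], so that a stationary diagram there corresponds to single edges at the first level, with no condition on the order. We prove that such diagrams do not suffice if the order is stationary, or if only countably many diagrams are used. We do not know what happens when both the diagram and the order may depend freely on the automorphism.
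\medskip

We use the following {\bf notation} and terminology.

\begin{itemize}
\item $\N=\{0,1,2,\dots\}$; $G$ is $\Z$ or $\R$; $G_1=G\cap[1,\infty)$.
\item $\Z_2$ is the group of 2-adic integers $\xi=\sum\xi_n2^n$, with Haar measure $\Haar$.
\item For a binary word $w$, $|w|$ is its length and $[w]$ is the integer with binary expansion $w$, leading digit first.
\item An action is {\it smooth} if some Borel set meets each orbit exactly once.
\item A Borel set is {\it null} if it has measure zero for every invariant probability measure. Two automorphisms are {\it isomorphic modulo null sets} if they become isomorphic after invariant null sets are removed.
\item For a Borel automorphism $S$ of $A$ and a Borel function $\rho:A\to G_1$, the {\it tower} $A^\rho$ is the set $\{(x,s)\in A\times G: 0\le s<\rho(x)\}$. The group $G$ acts on it by translating $s$, with $(x,\rho(x))$ identified with $(Sx,0)$.
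\end{itemize}

\section{Stationary Borel-Bratteli diagrams}

{\bf 1.1. Definitions and main results}. An {\it ordered Borel-Bratteli diagram} [BDK, Section 4] has countable levels $V_0=\{v_0\},V_1,V_2,\dots$, and edges going from each level to the next. Every vertex emits an edge, and every vertex except $v_0$ receives a finite, non-empty, linearly ordered set of edges. No infinite path may consist, from some level on, only of maximal edges or only of minimal edges. The {\it Vershik map} replaces the first non-maximal edge of a path by its successor, and the preceding edges by minimal ones. It is a homeomorphism of the Polish space of infinite paths starting at $v_0$. Its orbits are the classes of tail equivalence.

\begin{definition}
Let $\s$ be a substitution on a countable alphabet $\A$ such that every letter occurs in some $\s(a)$, and let $h:\A\to\{1,2,\dots\}$. The diagram $B(\s,h)$ has $V_n=\A$ for $n\ge1$. There are $h(a)$ edges from $v_0$ to $a\in V_1$. For $n\geq 1$, the edges entering $a\in V_{n+1}$ come from the consecutive letters of $\s(a)$, in this order. Diagrams of this form are called stationary.
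\end{definition}

This is the notion of stationarity used in [F, DHS]. We consider only substitutions for which $B(\s,h)$ has no eventually maximal or minimal paths. We call $\s$ {\it irreducible} if for all $a,b\in\A$ the letter $a$ occurs in some $\s^n(b)$, $n\geq 1$.

Let $(Y_\s,\vp)$ be the Vershik system of $B(\s,1)$, and let $a_0(y)\in V_1$ be the first vertex of $y$ after $v_0$. For $h:\A\to G_1$, write $Y_\s^h$ for the tower over $\vp$ with roof $h(a_0(y))$. When $G=\Z$, this tower is the Vershik system of $B(\s,h)$.

\begin{theorem}\label{main}
There is an irreducible substitution $\s$ of constant length $2$ on a countable alphabet $\A$ with the following properties.\\
$(1)$ A Borel automorphism is isomorphic to the Vershik map of $B(\s,h)$ for some $h$ if and only if it is aperiodic and non-smooth.\\
$(2)$ A Borel $\R$-flow is isomorphic to $Y_\s^h$ for some $h:\A\to[1,\infty)$ if and only if it is free and non-smooth.
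\end{theorem}

\begin{corollary}\label{all}
Every aperiodic Borel automorphism is isomorphic to the Vershik map of a stationary ordered Borel-Bratteli diagram.
\end{corollary}

\begin{theorem}\label{minimal}
There is a substitution $\s'$ of constant length $2$ on a countable alphabet such that the Vershik map of every $B(\s',h)$ is minimal, and every aperiodic Borel automorphism is isomorphic modulo null sets to one of these maps.
\end{theorem}

In particular, every ergodic automorphism of a non-atomic standard probability space has a minimal, uniquely ergodic model of the form $B(\s',h)$. To see this, apply the theorem to an invariant set of full measure which carries no other invariant probability measure.

The last theorem shows that the natural strengthenings of these results are false.

\begin{theorem}\label{no}
$(1)$ The disjoint union of the dyadic and triadic odometers is not Borel isomorphic to a minimal homeomorphism of a Polish space.\\
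$(2)$ Let $\TT=\R/\Z$. The map $(\alpha,x)\mapsto(\alpha,x+\alpha)$ on $(\TT\setminus\Q)\times\TT$ is not isomorphic, even modulo null sets, to a homeomorphism of a locally compact Polish space.\\
$(3)$ If, for some substitution $\s$, the Vershik map of $B(\s,1)$ has exactly one invariant probability measure, then its entropy is $0$ or $\infty$.\\
$(4)$ For every countable family of unordered Borel-Bratteli diagrams, there is a non-smooth aperiodic automorphism which is not isomorphic to the Vershik map of any order on any of them.
\end{theorem}

By (2), ordered Borel-Bratteli diagrams of bounded size [BJKS] and the special diagrams of [BDK, subsection 4.3] do not represent all aperiodic automorphisms. By (3) and (4), the freedom in $h$ can be replaced neither by freedom in $\s$ nor by freedom in the order.
\medskip

\noindent{\bf 1.2. The substitutions and their paths}. Let $W$ be the set of binary words $w$ such that $1w$ has no subword $101$. A {\it leaf} is a word $\la$ such that $101$ occurs in $1\la$ as a suffix and nowhere else. Let $\La$ be the set of leaves. Every leaf ends with $01$. Every binary word either lies in $W$ or has exactly one prefix in $\La$. If $w\in W$, then $w0\in W$ and $w1\in W\cup\La$.

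Put $\A=\N\times W$. The letter $(t,\emptyset)$ is called a {\it root} and is denoted by $t$. A {\it labelling} is a surjective map $u:\N\times\La\to\N$. It defines the substitution
$$
\s_u(t,w)=(t,w0)\,(t,w1),
$$
where, for a leaf $\la$, the symbol $(t,\la)$ stands for the root $u(t,\la)$. Both $\s$ and $\s'$ will be of this form. In the rest of the section $u$ is arbitrary and $Y=Y_{\s_u}$.

We write a path as $y=(a_0,\xi_0,a_1,\xi_1,\dots)$. Here $a_n\in V_{n+1}$ is the first letter of $\s_u(a_{n+1})$ if $\xi_n=0$, and the second if $\xi_n=1$. Put $\xi(y)=\sum\xi_n2^n$.

Call $n$ a {\it cut} of $\xi\in\Z_2$ if $\xi_{n+2}\xi_{n+1}\xi_n=101$. Let $\Om$ be the set of $\xi$ with infinitely many cuts. It contains no integers, so it is invariant under adding integers. For $\xi\in\Om$ we always denote the cuts by $n_0<n_1<\cdots$ and put
$$
\la_j=\xi_{n_{j+1}-1}\cdots\xi_{n_j}.
$$
Two cuts cannot be adjacent and $\xi_{n_{j+1}}=1$, so $\la_j$ is a leaf.

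\begin{lemma}\label{paths}
For every path $y$ we have $\xi(y)\in\Om$, and $a_n$ is a root exactly when $n$ is a cut of $\xi(y)$. The roots $t_j=a_{n_j}$ satisfy
\begin{equation}\label{coh}
t_j=u(t_{j+1},\la_j).
\end{equation}
Conversely, let $\xi\in\Om$, and let $(t_j)$ satisfy $(\ref{coh})$ for all large $j$. Then exactly one path has $\xi(y)=\xi$ and $a_{n_j}=t_j$ for all large $j$.
\end{lemma}

\pf A non-root letter $(t,w)$ occurs only in $\s_u(t,w')$, where $w'$ is $w$ without its last digit. A root occurs in $\s_u(t,w)$ only as the second letter, and only if $w1$ is a leaf with that label. Hence $y$ meets roots at infinitely many indices. The digits between two consecutive ones form a leaf satisfying (\ref{coh}), and the digits before the first one form a word of $W$. Since leaves end with $1$, the definitions of $W$ and $\La$ show that these indices are exactly the cuts.

For the converse, note that $a_{n+1}$ and $\xi_n$ determine $a_n$. Starting from the root $t_{j+1}$, the digits of $\la_j$ lead to the root $u(t_{j+1},\la_j)$. \qed

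In particular, there are no eventually maximal or minimal paths. We have $\xi(\vp y)=\xi(y)+1$, and $a_n(\vp y)=a_n(y)$ for large $n$.

A {\it block of level} $n$ is a pair $b=(n,t)\in\N^2$. We think of it as the word $\s_u^n(t)$, with positions $0,\dots,2^n-1$. This word is a concatenation of pieces of two kinds.
\begin{itemize}
\item For each $w\in W$ with $|w|=n$, the letter $(t,w)$ stands at position $[w]$. These are the {\it own letters} of $b$.
\item For each leaf $\la$ with $|\la|\le n$, the {\it subblock} $s(e)=(n-|\la|,u(t,\la))$ starts at position $[\la]2^{n-|\la|}$. Here $e=(b,\la)$ is called a {\it link} of $b$.
\end{itemize}

\begin{lemma}\label{blocks}
Each letter is an own letter of exactly one block. The first and last letters of a block are own letters. For each link $e$, the letter immediately following $s(e)$ is an own letter.
\end{lemma}

\pf The letter $(t,w)$ is an own letter of $(|w|,t)$ only, and $0^n,1^n\in W$. Write a leaf as $w01$, where $w\in W$ and $1w$ ends with $1$. The position following the subblock is $[w10^{n-|w|-1}]$, and this word lies in $W$. \qed

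We call the own letter following $s(e)$ the {\it spacer} of $e$.

Given $h:\A\to G_1$, let $\ell(b)$ be the sum of $h$ over the letters of $b$. For a link $e$ of $b$, let $p(e)$ be the sum of $h$ over the letters preceding the occurrence $s(e)$. These numbers depend only on the values of $h$ at the own letters of $b$ and of blocks of lower level. So we may define $h$ block by block, by induction on the level.

The {\it chain} of a point $z=(y,s)\in Y^h$ consists of the blocks $b_j=(n_j,t_j)$ and the links $e_{j+1}=(b_{j+1},\la_j)$. Thus $s(e_{j+1})=b_j$. Let $q_j(z)$, the {\it height} of $z$ in $b_j$, be $s$ plus the sum of $h$ over the first $(\xi(y)\bmod 2^{n_j})$ letters of $b_j$. Then
\begin{equation}\label{height}
q_{j+1}(z)=q_j(z)+p(e_{j+1}).
\end{equation}
By Lemma \ref{blocks}, both $q_j(z)$ and $\ell(b_j)-q_j(z)$ tend to infinity. Two points lie on one orbit if and only if their chains have a common tail. The time from one to the other is then the difference of their heights in a block of that tail. The action on $Y^h$ is free.

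\section{Towers over extensions of the odometer}

We use two standard facts about a Borel automorphism $S$.

First, if $S$ is aperiodic and $k\geq 1$, then some Borel set meets every orbit in a set which is unbounded in both directions and has gaps at least $k$ [BDK, Lemma 2.3].

Second, given countably many Borel sets, there is a zero-dimensional Polish topology with the same Borel structure in which these sets are clopen and $S$ is a homeomorphism [Ke, Section 13], [BDK, Remark 2.5].

The following lemma is a Borel version of a fact known in ergodic theory; compare [ORW].

\begin{lemma}\label{odometer}
Let $T$ be an aperiodic Borel automorphism and let $K\ge1$ be an integer. There is a Borel set $A$ meeting every orbit in a set which is unbounded in both directions and has gaps at least $K$, and there is a Borel map $\pi:A\to\Om$, such that the induced automorphism $S=T_A$ satisfies $\pi(Sx)=\pi(x)+1$.
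\end{lemma}

\pf Cut the orbits in a Borel way into finite segments of length at least $2K$, called $0$-cells. Next, group the $j$-cells into $(j+1)$-cells, each consisting of finitely many, and at least three, consecutive $j$-cells. This is done by applying the first fact above to the automorphism induced on the initial points of the $j$-cells.

We select points in stages. After stage $j$, each $j$-cell will contain a multiple of $2^j$ selected points, and a distinguished set of $2^j$ unselected points, its {\it reserve}. At stage $0$, select the first point of each $0$-cell, and let its $(K+1)$-st point be the reserve. At stage $j+1$, consider a $(j+1)$-cell. If its number of selected points is not divisible by $2^{j+1}$, select the whole reserve of its first $j$-cell. In either case, the new reserve is the union of the reserves of its second and third $j$-cells.

Let $A$ be the set of all points ever selected. Its gaps are at least $K$. After stage $j$, a $j$-cell gains points only from its reserve, which is selected wholly or not at all. So $A$ meets each $j$-cell in a multiple of $2^j$ points. For $x\in A$, let $\pi_0(x)\bmod2^j$ be the number of points of $A$ preceding $x$ in its $j$-cell. These residues are compatible. They define a Borel map $\pi_0:A\to\Z_2$ with $\pi_0(Sx)=\pi_0(x)+1$.

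It remains to move the values into $\Om$. Put $\omega_i=i(1+16+16^2+\cdots)$ for $0\le i<16$. A carry in an addition is $0$ or $1$. Hence for every $\xi\in\Z_2$ and every $k$ there is $i$ such that the $k$-th hexadecimal digit of $\xi+\omega_i$ is $1010$ or $1011$ in binary notation. Some $i$ works for infinitely many $k$, and then $\xi+\omega_i\in\Om$. Put $\pi(x)=\pi_0(x)+\omega_i$, with the least $i$ for which this sum lies in $\Om$. This $i$ is constant on orbits. \qed

In the next lemma, $S$ is a Borel automorphism of $A$, and $\pi:A\to\Om$ is a Borel map with $\pi(Sx)=\pi(x)+1$. Put
$$
C_n=\{x\in A:\ \pi(x)\equiv5\cdot2^n \pmod{2^{n+3}}\}.
$$
Thus $x\in C_n$ means that $n$ is a cut of $\pi(x)$ and all lower digits vanish. If $\la$ is a leaf and $m=n-|\la|\ge0$, then $S^{[\la]2^m}C_n\subset C_m$.

\begin{lemma}\label{partitions}
Let $\rho$ be a Borel function on $A$ with countably many values. There are countable partitions $\PP_n$ of $C_n$ into non-empty Borel sets with the following properties.\\
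$(a)$ If $D\in\PP_n$ and $0\le i<2^n$, then $\rho$ takes a single value $\rho(S^iD)$ on $S^iD$.\\
$(b)$ If $D\in\PP_n$, $\la\in\La$ and $m=n-|\la|\ge0$, then $S^{[\la]2^m}D$ is contained in an element $D_\la$ of $\PP_m$.\\
$(c)$ Let $\xi\in\Om$, and let $D_j\in\PP_{n_j}$, $j\ge j_0$, satisfy $D_j=(D_{j+1})_{\la_j}$. Then the sets $S^{\xi\bmod2^{n_j}}D_j$ have exactly one common point $x$, and $\pi(x)=\xi$.
\end{lemma}

\pf Choose a zero-dimensional Polish topology in which $S$ is a homeomorphism, $\pi$ is continuous and $\rho$ is locally constant. Fix a complete metric. By induction on $n$, cut the clopen set $C_n$ into countably many clopen sets $D$ so small that (a) and (b) hold and ${\rm diam}\,S^iD\le2^{-n}$ for $0\le i<2^n$. The sets in (c) are then non-empty, closed and decreasing, and their diameters tend to zero. On the $j$-th of them $\pi\equiv\xi\pmod{2^{n_j}}$. \qed

Every $x\in A$ arises as in (c). Indeed, take $\xi=\pi(x)$, and let $D_j(x)$ be the element of $\PP_{n_j}$ containing $S^{-(\xi\bmod2^{n_j})}x$.

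The last lemma is the Glimm-Effros construction with control of the return times; compare [SW, MR]. We identify $2^\N$ with the family of subsets of $\N$.

\begin{lemma}\label{IP}
Let $S$ be a non-smooth aperiodic Borel automorphism of $A$. Let $\rho:A\to G_1$ be Borel with countably many values, and let $(T^s)_{s\in G}$ be the action on $A^\rho$. There are $\tau_k\in G$ with $\tau_k\to+\infty$, and a Borel map $\theta:2^\N\to A^\rho$, such that\\
$(a)$ $\theta(J\cup\{k\})=T^{\tau_k}\theta(J)$ whenever $k\notin J$;\\
$(b)$ if $\theta(J)$ and $\theta(J')$ lie on one orbit, then $J\,\triangle\,J'$ is finite.
\end{lemma}

\pf Choose a zero-dimensional Polish topology in which $S$ is a homeomorphism and $\rho$ is locally constant. Fix a complete metric. Consider the Borel sets $\{x\in U: S^mx\notin U \mbox{ for all } m\ne0\}$, with $U$ in a countable base. Each meets every orbit at most once. Since $S$ is not smooth, they do not cover $A$. So some point is an accumulation point of its own orbit. Let $U_0$ be the closure of this orbit. Every non-empty relatively open $U\subset U_0$ meets $S^{-d}U$ for arbitrarily large $d$.

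Choose inductively integers $d_k>k$ and non-empty relatively clopen sets $U_{k+1}\subset U_k\cap S^{-d_k}U_k$. Take $U_{k+1}$ so small that the sets
$$
S^iU_{k+1},\qquad |i|\le2(d_0+\dots+d_k),
$$
are pairwise disjoint, have diameter less than $2^{-k}$, and $\rho$ is constant on each. Put
$$
\tau_k=\sum_{0\le i<d_k}\rho(S^iU_{k+1})\ge d_k,\qquad s_k(J)=\sum_{i\in J,\ i<k}d_i .
$$
The sets $S^{s_k(J)}U_k$ decrease to a point $\theta(J)$, which depends continuously on $J$. We regard it as a point of the base of $A^\rho$.

If $J\subset(k,\infty)$, then $\theta(J)\in U_{k+1}$, and so $\theta(J\cup\{k\})=S^{d_k}\theta(J)=T^{\tau_k}\theta(J)$. For arbitrary $J$, removing the smallest elements one at a time gives
$$
\theta(J)=T^{\sum_{i\in J,\,i\le k}\tau_i}\,\theta(J\cap(k,\infty)).
$$
Applied to $J$ and $J\cup\{k\}$, this proves (a).

If $\theta(J')=S^m\theta(J)$, then $S^{s_k(J')}U_k$ meets $S^{m+s_k(J)}U_k$ for every $k$. For large $k$, disjointness forces $s_k(J')=m+s_k(J)$. Subtracting consecutive equalities proves (b). \qed

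\section{The universal diagram}

{\bf 3.1. The substitution $\s$}. Let $f_0,f_1,\dots$ be a list of all functions from finite subsets of $\La$ to $\N$, in which each function appears infinitely often. Put $u(t,\la)=f_t(\la)$ if this is defined. Otherwise, let $u(t,\la)$ be the exponent of $2$ in $|\la|$. Set $\s=\s_u$ and $Y=Y_\s$. By construction:
\begin{itemize}
\item[(U)] any labels prescribed on finitely many leaves agree with $u(t,\cdot)$ for infinitely many $t$.
\end{itemize}
For $w\in W$ and $k\ge2$, the word $w0^k101$ is a leaf. Hence every root occurs in some $\s^n(t,w)$, $n\geq 1$. Since $(t',w')$ occurs in $\s^{|w'|}(t')$, the substitution is irreducible.
\medskip

\noindent{\bf 3.2. Proof of Theorem \ref{main}}. We treat $G=\Z$ and $G=\R$ together.

We first check that $Y^h$, which we know to be free, is non-smooth. By (U), there is $t$ for which the leaves $11101$ and $00101$ both have label $0$. By irreducibility, $0$ then occurs twice in some $\s^n(0)$. Concatenating the two corresponding finite paths in all possible ways gives a continuous injection $\{0,1\}^\N\to Y$. Two sequences eventually agree if and only if their images are tail equivalent. So $\vp$ is not smooth, and neither is any tower over it.

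Now let $(T^s)_{s\in G}$ be a non-smooth free Borel action on $X$. We construct $h$ in four steps.
\medskip

{\it Step 1. Reduction to a tower}. For $G=\R$ we use the theorem of K.~Slutsky [Sl] that every free Borel flow has a Borel cross section with only two possible distances between adjacent points. Apply Lemma \ref{odometer} to the first return map of this section, with $K$ so large that the return times to $A$ are at least $1$. For $G=\Z$, apply the lemma to $T$ itself.

In both cases $X=A^\rho$, where $S$ is a non-smooth aperiodic automorphism of $A$, the roof $\rho:A\to G_1$ has countably many values, and $\pi:A\to\Om$ satisfies $\pi\circ S=\pi+1$. Take $\PP_n$ from Lemma \ref{partitions}, and $\tau_k,\theta$ from Lemma \ref{IP}.
\medskip

{\it Step 2. A copy of $X$ in $Y^h$}. By (U) and induction on $n$, choose roots $t_D$ for $D\in\PP_n$, distinct for distinct $D\in\PP_n$, such that
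$$
u(t_D,\la)=t_{D_\la}\qquad(\la\in\La,\ |\la|\le n).
$$
Call the blocks $(n,t_D)$, $D\in\PP_n$, {\it old}, and all other blocks {\it new}. Subblocks of old blocks are old. On the own letters of an old block put
$$
h(t_D,w)=\rho(S^{[w]}D)\qquad(w\in W,\ |w|=n).
$$

For $x\in A$, let $F(x)$ be the path with $\xi=\pi(x)$ and $t_j=t_{D_j(x)}$. It exists by Lemma \ref{paths}. Conversely, let a path have only old blocks $(n_j,t_{D_j})$. Then (\ref{coh}) and the injectivity of $D\mapsto t_D$ on $\PP_{n_j}$ give $D_j=(D_{j+1})_{\la_j}$. By Lemma \ref{partitions}(c), the path equals $F(x)$ for exactly one $x$.

The sequences $(D_j(x))$ and $(D_j(Sx))$ have a common tail, so $F\circ S=\vp\circ F$. Moreover, if $w=\xi_{n_0-1}\cdots\xi_0$, then $x\in S^{[w]}D_0(x)$ and $a_0(F(x))=(t_{D_0(x)},w)$. Hence $h(a_0(F(x)))=\rho(x)$. Thus, however $h$ is extended to the remaining letters,
\begin{equation}\label{split}
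Y^h\cong X\sqcup Z,
\end{equation}
where $Z$ is the invariant Borel set of points whose blocks are new from some place on.
\medskip

{\it Step 3. The heights of the remaining letters}. There are countably many links. Fix pairwise disjoint infinite subsets of $\N$: a set $I_e$ for each link $e$, and a set $J_\nu$ for each $\nu\in\N$. Put $c(b)=0$ for old blocks. For new blocks $b$, by induction on the level, we define $h$ on the own letters, a number $c(b)\in G$, and indices $k(e)\in I_e$, so that every link $e$ of $b$ satisfies
\begin{equation}\label{tune}
p(e)=\tau_{k(e)}+c(b)-c(s(e)).
\end{equation}

Let $e^1,\dots,e^r$ be the links of $b$ from left to right. Put $h=1$ on all own letters except the spacers of $e^1,\dots,e^{r-1}$. If $r=0$, put $c(b)=0$. Otherwise $p(e^1)$ is now determined. Choose any $k(e^1)\in I_{e^1}$, and define $c(b)$ by (\ref{tune}) for $e^1$.

Once $p(e^i)$ is determined, $p(e^{i+1})$ equals a known element of $G$ plus the value of $h$ at the spacer of $e^i$. Since $\tau_k\to\infty$, we can choose $k(e^{i+1})\in I_{e^{i+1}}$ so large that (\ref{tune}) for $e^{i+1}$ is achieved with this value in $G_1$. This completes the definition of $h$.
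\medskip

{\it Step 4. Absorbing $Z$}. Let $\nu\in\N$, and let $z\in Z$ have the chain $(b_j),(e_j)$. Put
$$
\Phi(\nu,z)=T^{\,q_j(z)-c(b_j)}\ \theta\bigl(J_\nu\cup\{k(e_i):i>j\}\bigr),
$$
where $j$ is any index for which $b_j$ is new. By (\ref{height}) and (\ref{tune}),
$$
q_{j+1}(z)-c(b_{j+1})=q_j(z)-c(b_j)+\tau_{k(e_{j+1})}.
$$
So Lemma \ref{IP}(a) shows that the value does not depend on $j$. The map $\Phi$ is Borel. Translating $z$ by $s\in G$ preserves a tail of its chain and adds $s$ to the heights in this tail. Hence $\Phi$ is equivariant.

Suppose that $\Phi(\nu,z)=\Phi(\nu',z')$. By Lemma \ref{IP}(b), $\nu=\nu'$, and the sets of links of $z$ and $z'$ differ by a finite set. Thus the two chains have a common tail, and $z'$ is a translate of $z$. Since the action on $X$ is free, $z'=z$.

So $\Phi$ is an isomorphism of $\N\times Z$ onto an invariant subset of $X$, which is Borel by the Lusin-Souslin theorem. Let $X'$ be its complement. Using (\ref{split}), we obtain
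$$
Y^h\ \cong\ X'\sqcup(\N\times Z)\sqcup Z\ \cong\ X'\sqcup(\N\times Z)\ \cong\ X.
$$
The theorem is proved. \qed

\noindent{\bf 3.3. Proof of Corollary \ref{all}}. Only the smooth case remains. A smooth aperiodic automorphism is determined by the number $\kappa$ of its orbits, which is countable or equal to $2^{\aleph_0}$. Take a countable set $R$ and a surjection $f:R\to R$ with exactly $\kappa$ sequences $(t_n)$ satisfying $t_n=f(t_{n+1})$. We may use the identity on a set of size $\kappa$ in the first case, and $t\mapsto\lfloor t/2\rfloor$ on $\N$ in the second.

Add letters $t_j^-$ and $t_j^+$ for $t\in R$, $j\ge1$, and consider the substitution
$$
t\mapsto t_1^-\,f(t)\,t_1^+,\qquad t_j^\pm\mapsto t_{j+1}^\pm,
$$
with $h=1$. Every path eventually stays in $R$, and from then on uses only middle edges. So there are no eventually maximal or minimal paths. The $\kappa$ paths lying entirely in $R$ form a closed set which meets each tail class exactly once. Hence the Vershik map is smooth and aperiodic, with $\kappa$ orbits. \qed

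\section{Minimal models}

To force minimality, we replace a small part of every block by a standard word which contains more and more blocks. This device is familiar from the construction of minimal models for zero-dimensional systems [D]. Here the replacement must be built into one substitution, chosen before the automorphism is known.
\medskip

\noindent{\bf 4.1. The substitution $\s'$}. Call a leaf $\la$ {\it $n$-regular} if $|\la|\le36n/37$. Equivalently, $m=n-|\la|$ satisfies $n\le37m$.

Consider the pairs $(n,f)$, where $n\in\N$ and $f$ maps the $n$-regular leaves to positive integers. List them with indices $t=1,2,\dots$, so that each appears infinitely often. We define a labelling $v$ and a {\it rank} $r(t)$ by induction on $t\ge1$. Let $(n,f)$ be the $t$-th pair. If $f(\la)<t$ and $r(f(\la))=n-|\la|$ for all $n$-regular $\la$, put $r(t)=n$ and $v(t,\la)=f(\la)$ for these $\la$. Otherwise put $r(t)=0$; there are no $0$-regular leaves. All other leaves of $t$ get the label $0$.

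For the root $0$, put $v(0,1^i0^{k+2}101)=k$ for $i,k\in\N$, and label all other leaves by $0$. Set $\s'=\s_v$ and $Y=Y_{\s'}$. The labelling has three properties.
\begin{itemize}
\item[(V1)] Let $t\ge1$. If $\la$ is $r(t)$-regular, then $1\le v(t,\la)<t$ and $r(v(t,\la))=r(t)-|\la|$. Otherwise $v(t,\la)=0$.
\item[(V2)] Let $f$ map the $n$-regular leaves to positive integers, with $r(f(\la))=n-|\la|$. Then infinitely many $t\geq 1$ have rank $n$ and are such that $v(t,\cdot)$ extends $f$.
\item[(V3)] $v(0,\la)<|\la|$, and $(m,k)$ is a subblock of $(n,0)$ whenever $n\ge m+k+5$.
\end{itemize}

\begin{lemma}\label{ismin}
The Vershik map of every $B(\s',h)$ is minimal.
\end{lemma}

\pf Any finite path can be continued to a root, that is, to a block. By (V3), it therefore suffices to show that the blocks of every chain contain blocks $(n,0)$ with arbitrarily large $n$. This is clear if $t_j=0$ infinitely often.

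Otherwise, (\ref{coh}) and (V1) give a constant $C$ with $r(t_j)=n_j+C$ for all large $j$. Put $k=\lfloor36r(t_j)/37\rfloor+1$. The leaf $1^{k-2}01$ is not $r(t_j)$-regular, so $(n_j-k,0)$ is a subblock of $b_j$ for large $j$. Finally, $n_j-k\ge r(t_j)/37-C-1\to\infty$. \qed

\noindent{\bf 4.2. Proof of Theorem \ref{minimal}}. Let $T$ be an aperiodic Borel automorphism of $X$.
\medskip

{\it Step 1. Making room}. Let $E_m$ be the set of $\xi\in\Om$ such that $m$ is a cut of $\xi$ and the next cut exceeds $37m$. For $\xi\in E_m$, none of the $12m$ disjoint triples of digits starting at $m+1,m+4,\dots,37m-2$ equals $101$. Hence
$$
\Haar(E_m)\le(7/8)^{12m},\qquad \Haar(E_m\cap2^m\Z_2)\le2^{-m}(7/8)^{12m}.
$$
The sets $E_m\cap2^m\Z_2$ are disjoint. Put $g=8^m$ on the $m$-th of them, and $g=1$ elsewhere. Since $4(7/8)^{12}<1$, the function $g$ is integrable. Fix an integer $K>\int g\,d\Haar$.

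As in Loynes' construction for queues [L], put
$$
Q(\xi)=\sup_{k\ge0}\ \sum_{i=1}^k\bigl(g(\xi-i)-K\bigr).
$$
By the ergodic theorem, $Q<\infty$ almost everywhere. Also,
\begin{equation}\label{queue}
Q(\xi+1)=\max\{0,\ Q(\xi)+g(\xi)-K\}.
\end{equation}
Let $\Om_0$ consist of those $\xi\in\Om$ which have $Q(\xi)<\infty$ and lie in only finitely many $E_m$. This Borel set is invariant under adding integers, and $\Haar(\Om_0)=1$ by the Borel-Cantelli lemma.

Apply Lemma \ref{odometer} with this $K$. Let $A_0=\pi^{-1}(\Om_0)$, and let $X_0$ be the union of the orbits meeting $A_0$. If $\mu$ is a $T$-invariant probability measure, then $\pi$ sends $\mu|_A$ to a multiple of $\Haar$. Hence $X\setminus X_0$ is null.

Move each $x\in A_0$ along its orbit to $T^{Q(\pi(x))}x$. The old distance from $x$ to $Sx$ is at least $K$. By (\ref{queue}), the new distance $\rho(x)$ satisfies
\begin{equation}\label{room}
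\rho(x)\ge g(\pi(x))\ge1.
\end{equation}
So the moved points keep their order, and $T|_{X_0}$ is isomorphic to the tower $A_0^\rho$.
\medskip

{\it Step 2. The heights}. Apply Lemma \ref{partitions} to $A_0$ and $\rho$. For $D\in\PP_n$ put $L(D)=\sum_{0\le i<2^n}\rho(S^iD)$. By (V2) and induction on $n$, choose roots $t_D\ge L(D)$ of rank $n$, distinct for distinct $D\in\PP_n$, with
$$
v(t_D,\la)=t_{D_\la}\qquad\mbox{for all $n$-regular leaves }\la.
$$
As before, the blocks $(n,t_D)$ are {\it old} and all others are {\it new}. The blocks $(m,0)$ are new. A link $(b,\la)$ of an old block of level $n$ is called {\it regular} if $\la$ is $n$-regular. Its subblock is then old. For an irregular link, the subblock is $(n-|\la|,0)$.

We define $h$ by induction on the level, with the following properties.
\begin{itemize}
\item[(i)] If $b=(n,t_D)$ is old, then $\ell(b)=L(D)$, and each link $e=(b,\la)$ satisfies $p(e)=\sum_{0\le i<[\la]2^{n-|\la|}}\rho(S^iD)$.
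\item[(ii)] If $b$ is new, its own letters contribute at least half of $\ell(b)$.
\item[(iii)] $\ell(n,t)\le4^n\max\{n,t,1\}$ for every block $(n,t)$.
\end{itemize}

Let $b=(n,t)$ be new. Put $h=1$ on all its own letters except the last, which gets the value $1+\sum_e\ell(s(e))$, the sum being over the links of $b$. Then (ii) holds. Let $M=\max\{n,t,1\}$, and let $N$ be the number of own letters. By (V1) and (V3), all subblocks have roots at most $M$. Summing over the leaves of length at most $n$, we get
$$
\ell(b)\le N+2M\sum_\la4^{n-|\la|}\le M2^n\Bigl(N+\sum_\la2^{n-|\la|}\Bigr)=M4^n.
$$

Let $b=(n,t_D)$ be old. Start with the values $h(t_D,w)=\rho(S^{[w]}D)$. For each irregular link $(b,\la)$, with $m=n-|\la|$, add $L(D_\la)-\ell(m,0)$ to the value at its spacer. This number is non-negative. Indeed, for $x\in S^{[\la]2^m}D\subset D_\la$, the number $\pi(x)$ is divisible by $2^m$ and has consecutive cuts $m$ and $n>37m$. So (\ref{room}) and (iii) give
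$$
L(D_\la)\ge\rho(x)\ge8^m\ge\ell(m,0).
$$
Each regular subblock has length $L(D_\la)$ by induction. Each irregular subblock, together with its spacer, has the same total length as the corresponding part of the tower over $D$. This proves (i). Property (iii) holds because $L(D)\le t_D$.
\medskip

{\it Step 3. The isomorphism}. Let $Z_0\subset Y^h$ be the invariant Borel set of points whose chains have only finitely many new blocks.

Let $x\in A_0$ and $\xi=\pi(x)$. Since $\xi\in\Om_0$, the leaf $\la_j$ is $n_{j+1}$-regular for all large $j$. By Lemma \ref{paths}, there is a unique path $F(x)$ with $\xi(F(x))=\xi$ and $t_j=t_{D_j(x)}$ for all large $j$. Conversely, if the blocks of a path are eventually old, then its links are eventually regular. By Lemma \ref{partitions}(c), such a path equals $F(x)$ for exactly one $x\in A_0$. As in Section 3, $F\circ S=\vp\circ F$.

For $(x,s)\in A_0^\rho$ put
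$$
q_j'=s+\sum_{i=1}^{\xi\bmod2^{n_j}}\rho(S^{-i}x).
$$
By (i) and (\ref{height}), the difference $q_j'-q_j(F(x),0)$ is constant for large $j$. Send $(x,s)$ to the translate of $(F(x),0)$ by this constant. The image is the point of that orbit which has height $q_j'$ in $b_j$ for all large $j$. This map is Borel and equivariant. Like $F$, it induces a bijection between the orbits of $A_0^\rho$ and those of $Z_0$. Both actions are free, so it is an isomorphism.
\medskip

{\it Step 4. The complement of $Z_0$ is null}. Let $\mu$ be an invariant probability measure on $Y^h$. The points whose chain contains a given block $b$ form a Rokhlin tower $R_b$ with $\ell(b)$ floors. The floors corresponding to the own letters of $b$ form the set $O_b$ of points whose chain begins with $b$. The sets $O_b$ are pairwise disjoint, so (ii) gives
$$
\sum_{b\ {\rm new}}\mu(R_b)\le2\sum_{b\ {\rm new}}\mu(O_b)\le2.
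$$
By the Borel-Cantelli lemma, $\mu(Z_0)=1$. Together with Lemma \ref{ismin}, this proves the theorem. \qed

\section{Obstructions}

We prove the four parts of Theorem \ref{no}. The argument for (1) is the classical one on eigenfunctions with the Baire property [KR]. The argument for (4) is in the spirit of the results of [GJKS] on complete sections. In connection with (2), J.~Serafin [Se] found an entropy obstruction to compact models, and $F_\s$ groups of eigenvalues appear in the study of compact models in [ADKL].
\medskip

\noindent{\it Proof of $(1)$}. Let $R$ be a minimal homeomorphism of a Polish space $Y=Y_2\sqcup Y_3$, where $Y_p$ is an invariant Borel set on which $R$ is isomorphic to the $p$-adic odometer. One of the sets $Y_p$ is non-meager. It has a Borel partition $E,RE,\dots,R^{p-1}E$ with $R^pE=E$.

Let $U$ be the largest open set in which $E$ is comeager. Then $U\ne\emptyset$, $R^pU=U$, and the sets $U,RU,\dots,R^{p-1}U$ are disjoint. Their union is open and invariant, so it equals $Y$. Hence $U$ has measure $1/p$ for the invariant measure of the other odometer. This is impossible, since the $p$-th power of that odometer is ergodic. \qed

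\noindent{\it Proof of $(2)$}. For a Borel automorphism $R$, let $\Sigma(R)$ be the set of $\beta\in\TT$ such that $e^{2\pi i\beta}$ is an eigenvalue of $R$ for some ergodic invariant probability measure. This set is preserved by isomorphism modulo null sets. The ergodic measures of the map in (2) give exactly the irrational rotations. So for this map $\Sigma$ consists of $0$ and the irrational points, and it is not an $F_\s$ set.

We show that $\Sigma(R)$ is $F_\s$ whenever $R$ is a homeomorphism of a locally compact Polish space $Y$. The set ${\cal M}$ of invariant measures of total mass at most $1$ is weak$^*$ compact in $C_0(Y)^*$. For $f\in C_0(Y)$ and $\mu\in{\cal M}$, let $\nu_{f,\mu}$ be the spectral measure of $f$. Its Fourier coefficients $\int(f\circ R^n)\bar f\,d\mu$ are continuous in $\mu$. Hence $\nu_{f,\mu}(\{\beta\})$ is upper semicontinuous in $(\mu,\beta)$, and the set
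$$
\Sigma_{f,m}=\{\beta:\ \nu_{f,\mu}(\{\beta\})\ge1/m\ \mbox{ for some }\mu\in{\cal M}\}
$$
is compact. The measure $\nu_{f,\mu}$ is an integral of the spectral measures of $f$ for the ergodic components of $\mu$, so $\Sigma_{f,m}\subset\Sigma(R)$. Conversely, a countable dense subset of $C_0(Y)$ is dense in every $L^2(\mu)$. Therefore $\Sigma(R)$ is the union of the sets $\Sigma_{f,m}$ over $m\ge1$ and $f$ in this subset. \qed

\noindent{\it Proof of $(3)$}. Let $\psi:Y_\s\to Y_\s$ shift a path one level away from $v_0$ and insert the minimal edge between $V_1$ and $V_2$. The set $E=\psi(Y_\s)$ meets every orbit, and $\psi$ is an isomorphism of $\vp$ with the induced map $\vp_E$. Let $\mu$ be the unique invariant probability measure. Then $\mu(E)>0$, and by uniqueness $\psi$ sends $\mu$ to the normalized restriction of $\mu$ to $E$.

Suppose that the entropy is finite and positive. Abramov's formula then gives $\mu(E)=1$. So $\psi$ preserves $\mu$, and $\mu(\bigcap_n\psi^nY_\s)=1$. But this intersection consists of minimal paths, and there are none. \qed

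\noindent{\it Proof of $(4)$}. We may discard the diagrams whose tail equivalence relation is smooth. Each remaining diagram $B$ has a path $y_B$ which is an accumulation point of its tail class, by the argument at the start of the proof of Lemma \ref{IP}. Let $F_B$ be the closure of this class.

A cylinder $U$ meeting $F_B$ contains infinitely many points of the class. So for each $k$ there is a vertex $v=v(B,U,k)$ on $y_B$ such that at least $2^k+1$ of the finite paths from $v_0$ to $v$ extend the path defining $U$. Let $H_{B,U}(k)$ be the number of all finite paths from $v_0$ to $v$. There are countably many pairs $(B,U)$. Choose an increasing $g:\N\to\{1,2,\dots\}$ such that, for each pair, $g(k)>H_{B,U}(k)$ for all large $k$.

Let $T$ be the tower over the map $\xi\mapsto\xi+1$ on $\Z_2\setminus\Z$, with roof $g(\min\{i:\xi_i=0\})$. It is aperiodic and non-smooth. Any orbit segment with $2^k+1$ points in the base has length greater than $g(k)$.

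Suppose that $T$ is isomorphic to the Vershik map $\vp$ of some order on $B$, and let $E$ correspond to the base. The set $F_B$ is closed, $\vp$-invariant, and covered by the translates of $E$. So $E$ is comeager in $U\cap F_B$ for some cylinder $U$ meeting $F_B$. Hence the points of $F_B$ whose orbits meet $U$ only inside $E$ form a comeager subset of $F_B$. For each $k$, one such point passes through $v(B,U,k)$. Its orbit has a segment of length $H_{B,U}(k)$ with at least $2^k+1$ points in $U$, and therefore in $E$. For large $k$ this is a contradiction. \qed

\end{document}
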